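\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ge}{G_{\mathrm e}}
\newcommand{\Gl}{G_{\mathrm l}}
\newcommand{\Ie}{I_{\mathrm e}}
\setlist{topsep=3pt,itemsep=2pt,parsep=0pt}
\title{Second-Order Costs of Shared Randomness\\ in Permutation Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
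\begin{document}
\maketitle

\begin{abstract}
A uniform permutation of $[n]$ is to be written in $R$ rounds, and the
values of a round must be independent given the earlier output and some
shared randomness. Huang found the amount $\Delta$ of shared randomness
needed for exact sampling, and asked how much a total-variation error
$\varepsilon$ saves when $R\ge3$. The best upper bound was $O(n)$ nats.

We determine the saving for all $2\le R=o(n)$ and for all four measures
of cost. The logarithm of the support size falls by
$(1+o(1))\log\frac1{1-\varepsilon}\,\log^2(n/R)/(2c_R)$, where
$c_R\sim1/R$ is explicit. The least entropy of a seed drawn in advance is
$(1-\varepsilon)\Delta-ne^{-(2+o(1))n/R}+O(1)$. The least entropy of
randomness drawn adaptively has a transition at $R\asymp\sqrt n/\log n$,
and we compute its limit shape. In particular, the advantage of adaptive
draws changes from bounded to polynomial in $n$ at
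$R\sim2\sqrt n/(\log n)^{3/2}$. The lower bounds come from an exponential
moment inequality for one round, which multiplies over the rounds. We also
find the exact cost, to first order, of sampling without replacement at
fixed density.
\end{abstract}

\tableofcontents

\section{Introduction}

Processors that write their values simultaneously and independently tend
to repeat one another. To produce a uniform permutation they must either
take turns or agree beforehand on random information that keeps them apart.
With a single round, the amount of information is a nonnegative rank
\cite{JSWZ} or a common entropy \cite{KLE}. With many rounds the question
arises in parallel decoding. There Wen, Liang, Lu and Lin \cite{WLLL} found
the best schedules that draw a permutation from its conditional marginals,
and Li, Jin and Wei \cite{LJW} showed, for other targets, that a few shared
bits can reduce the error greatly.

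Huang \cite{Huang} studied the tradeoff between the number $R$ of rounds
and the shared randomness. The randomness is measured by the logarithm of
its support size or by its entropy, and it is drawn either at the start
(the \emph{static} model) or whenever the protocol chooses (the
\emph{adaptive} model). For exact sampling, Huang proved that these four
costs lie within a constant of one quantity $\Delta=\Delta(n,R)$. When an
error $\varepsilon$ is allowed, a protocol can \emph{abort}, that is, give
up at the outset with probability $\varepsilon$. This yields the benchmarks
$\Delta$ for the support cost and $(1-\varepsilon)\Delta$ for the entropy
cost. We call the distance of a cost below its benchmark its \emph{saving}.

The support saving is bounded for $R=1$, and \cite{Huang} determines it
asymptotically for $R=2$ and for $R$ proportional to $n$. For
$3\le R=o(n)$, that paper bounds the savings by $O(n)$ and leaves their
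order unknown. Its open questions include the support saving for fixed
$R\ge3$ and the entropy saving for $R=2$. The two models were known to
differ only with linearly many rounds. We answer the following question.
\begin{quote}
\emph{What does an error save when $2\le R=o(n)$, and from which number of
rounds on does it help to postpone the shared draws?}
\end{quote}

\paragraph{Results.}
Table~\ref{tab} lists the savings. They are expressed through a sequence
$c_R\sim1/R$, the entropy that a round loses by setting one value aside
when $R$ rounds remain.

\emph{Support cost.} The saving is asymptotic to
$\log\frac1{1-\varepsilon}\,\log^2(n/R)/(2c_R)$ over the whole range
(Theorem~\ref{thm:support}). Its order $R\log^2(n/R)$ joins the
$(\log n)^2$ of two rounds to the linear saving of $R=\Theta(n)$.

\emph{Entropy cost.} With a static seed, aborting is optimal up to an
additive constant until $R\sim2n/\log n$ (Theorem~\ref{thm:static}). With
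adaptive draws this holds only until $R\sim2\sqrt n/(\log n)^{3/2}$. Once
$R\gg\sqrt n/\log n$, the adaptive entropy saving is asymptotic to
$1-\varepsilon$ times the support saving (Theorem~\ref{thm:adaptive} and
Corollary~\ref{cor:thresholds}). For fixed $R$, and so for $R=2$, both
entropy savings are bounded.

\emph{Injections.} For $\alpha N$ draws without replacement from $N$ values
in linearly many rounds, we show that the lower bound of \cite{Huang} on
the exact cost is tight to first order (Theorem~\ref{thm:injections}). This
answers a third question of that paper.

\begin{table}[t]
\centering\small
\caption{Savings in nats for fixed $0<\varepsilon<1$ and $2\le R=o(n)$. Here
$p=1-\varepsilon$, $d_\varepsilon=\log(1/p)$,
$\sigma=\log^2(n/R)/(2c_R)$ and $\omega=c_Rn/\sigma$. The function
$\psi_\omega$ is defined in Section~\ref{sec:entropy}.}
\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.25}
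\begin{tabular}{@{}lllll@{}}
\toprule
Cost & \cite{Huang}, $R=2$ & \cite{Huang}, $R\ge3$ & This paper & Theorem\\
\midrule
Support, both models & $(d_\varepsilon+o(1))\sigma$ & $O(n)$
 & $(d_\varepsilon+o(1))\sigma$ & \ref{thm:support}\\
Static entropy & $O(\log^2n)$ & $O(n)$
 & $ne^{-(2+o(1))n/R}+O(1)$ & \ref{thm:static}\\
Adaptive entropy, $\omega\to\infty$ & $O(\log^2n)$ & $O(n)$
 & $\sigma e^{-(1/4+o(1))\omega}+O(1)$ & \ref{thm:adaptive}\\
Adaptive entropy, $\omega\to\omega_*$ & & $O(n)$
 & $(\psi_{\omega_*}(p)+o(1))\sigma$ & \ref{thm:adaptive}\\
Adaptive entropy, $\omega\to0$ & & $O(n)$
 & $(p\,d_\varepsilon+o(1))\sigma$ & \ref{thm:adaptive}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Techniques.}
We start from Huang's analysis of two rounds, in which each heavily used
value is assigned to one coordinate and the other values form a common
reserve \cite[Lemmas~D.4 and~D.7]{Huang}. We rescale that entropy bound so
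that it is sharp at every $c_R$, with an error small enough to be summed
over the rounds. We then pass to its dual, a bound on an exponential
moment. Such dualities are due to Carlen and Cordero-Erausquin \cite{CC},
and moment bounds are a standard route to strong converses
\cite{Arimoto,LCCV}. The dual form gives a supermartingale, which can be
restarted at the moment when a protocol has drawn a given amount of shared
randomness. This is what locates the adaptive transition. The upper bounds
combine the reserve, the uniform draws of \cite{WLLL}, and Huang's device of
omitting shared draws after a collision.

\section{Model and preliminaries}
\label{sec:model}

Logarithms are natural. The elements of $[n]$ are \emph{labels}, $P_n$ is
the uniform law on the permutations in $[n]^n$, and $(m)_b=m!/(m-b)!$. We
write $H$ for entropy, $\KL$ for relative entropy, and
$\TC(\nu)=\sum_iH(\nu_i)-H(\nu)$ for the total correlation of a law with
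marginals $\nu_i$. Throughout, $0<\varepsilon<1$ is fixed, $R\ge2$, and
\[
 p=1-\varepsilon,\qquad d_\varepsilon=\log(1/p),\qquad
 \beta=n/R,\qquad \ell=\log\beta .
\]
Asymptotic statements about permutations hold along every sequence of pairs
$(n,R)$ with $\beta\to\infty$, so they are uniform in $R$.

\paragraph{Protocols and costs.}
The model is that of \cite[Section~2]{Huang}. A protocol is a finite tree
with two kinds of steps, each of which may depend on the entire history. A
\emph{shared draw} samples a public variable with finitely many values. A
\emph{batch} fills a nonempty set of unwritten coordinates with independent
labels; the history determines the set and the laws. Every execution fills
all $n$ coordinates in at most $R$ batches. A \emph{static} protocol makes
one shared draw, the seed, at the start, and an \emph{adaptive} protocol is
unrestricted.

The support cost $B$ is the largest sum, along an execution, of the
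logarithmic support sizes of the shared draws. The entropy cost $C_H$ is the
sum of their conditional entropies. For $\tau\in\{\st,\ad\}$, their infima
over protocols whose output law $Q$ has $\TV(P_n,Q)\le\varepsilon$ are
$B^\tau_\varepsilon(n,R)$ and $C^\tau_\varepsilon(n,R)$.

\paragraph{Exact sampling and the price of a label.}
Let $L(m,b)$ be the largest product of $b$ positive integers with sum $m$;
the factors are $\lfloor m/b\rfloor$ or $\lceil m/b\rceil$. A
\emph{schedule} is a sequence of at most $R$ positive integers $b_t$ with
sum $n$, and $m_t=n-\sum_{s<t}b_s$. Put
\[
 F(n,R)=\max_{\text{schedules}}\ \prod_tL(m_t,b_t),\qquad
 \Delta=\Delta(n,R)=\log n!-\log F(n,R).
\]
Starting from $\lambda_0=-1$, define
\begin{equation}\label{eq:prices}
 c_r=\max_{u\in\{1,2,\dots\}}\frac{\log u-\lambda_{r-1}}u,\qquad
 \lambda_r=\lambda_{r-1}+c_r ,
\end{equation}
and let $u_r$ be the least maximizer. Thus $c_1=1$, $c_2=\frac13\log3$ and
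$c_3=\frac1{12}\log\frac{64}3$. For $r\ge1$ the $\lambda_r$ are the
constants of \cite[Appendix~A]{Huang}. Our two scales are
\[
 \sigma=\frac{\ell^2}{2c_R},\qquad
 \omega=\frac{c_Rn}{\sigma}=\frac{2c_R^2n}{\ell^2}.
\]
The three results below are quoted without proof.

\begin{proposition}[Huang]\label{prop:huang}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $1\le R\le n$, some static protocol has output law $P_n$ and
$C_H\le B\le\Delta(n,R)+O(1)$, with an absolute constant.
\item If $n\ge2R^2$, then $\log F(n,R)>\lambda_Rn-25$.
\item Suppose a protocol without shared draws gives total probability $s$
to a set of permutations, each of probability at most $e^A/n!$. Then for
every integer $J\ge1$, some static protocol with the same number of rounds
and at most $J$ seed values has error at most $1-s+\frac12\sqrt{e^A/J}$.
\end{enumerate}
\end{proposition}

Parts (i) and (iii) are \cite[Theorem~3.1 and Lemma~B.1]{Huang}. Part (ii)
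is \cite[Lemma~A.11]{Huang} with least part $R$, because by Lemma~A.10
there the real optimum $\lambda_Rn$ is attained with all parts at least
$n/(2R-1)$. The next lemma is proved in Appendix~\ref{app:prices}.

\begin{lemma}[Prices]\label{lem:prices}
For $0<c\le1$ let $\Lambda(c)=\max_{u\in\{1,2,\dots\}}(\log u-cu)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\log\frac1c-2\le\Lambda(c)\le\log\frac1c-1$. Also
$\log L(m,b)\le\Lambda(c)b+cm$, with equality at
$c=\log(1+1/\lfloor m/b\rfloor)$.
\item The $c_r$ are positive and decreasing, and
$\Lambda(c_r)=\lambda_{r-1}$. As $r\to\infty$ we have $c_r\sim1/r$,
$u_r\sim r$ and $\lambda_r=\log r+O(1)$.
\item $\lambda_rm-O(r)\le\log F(m,r)\le\lambda_rm$ for $m\ge0$, $r\ge1$. In
particular $\Delta=n\ell+O(n)$.
\end{enumerate}
\end{lemma}

\paragraph{Surprisal.}
The \emph{surprisal} of a step is minus the logarithm of the conditional
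probability of its outcome. Let $S$ and $I$ be the total surprisals of the
shared draws and of the batches. An execution has probability $e^{-S-I}$,
and $C_H=\E S$. Given a protocol with output $X$ and error at most
$\varepsilon$, we follow \cite[Lemma~2.2]{Huang} and attach to each
execution the \emph{acceptance weight}
\[
 a=\frac{p}{1-\TV(P_n,Q)}\,\min\Bigl\{1,\frac{P_n(X)}{Q(X)}\Bigr\}\in[0,1].
\]
It vanishes outside the event $\cC$ that $X$ is a permutation. Since
$\E[a\one_{X=x}]\le P_n(x)$ for each $x$, every history $h$ with $k$ written
coordinates satisfies the middle relation in
\begin{equation}\label{eq:accept}
 \E a=p,\qquad \E[a\one_h]\le\frac1{(n)_k},\qquad a\le\frac{e^{S+I}}{n!}.
\end{equation}
The last relation is the case of a complete execution. To bound $S$ from
below we therefore bound $I$ from above, one batch at a time. Given a set of
$m$ unused labels, call a batch \emph{good} if its values are distinct and
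lie in that set.

\begin{theorem}[Moment of a single batch]\label{thm:batch}
Put $y(N)=\frac12(\log^2N+\log^{5/3}N)$ and $T(c)=y(e^2cn)/c$. There is an
absolute constant $N_0$ such that the following holds whenever $0<c\le1$,
$cn\ge N_0$, $T\ge T(c)$ and $1\le b\le m\le n$. The surprisal $\iota$ of
any batch of $b$ coordinates on $m$ unused labels satisfies
\begin{equation}\label{eq:batch}
 \E\bigl[\one_{\rm good}\,e^{\iota/T}\bigr]
 \le\exp\frac{\Lambda(c)b+cm+1/(cn)}{T}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:batch}. The left side is the permanent of
a $b\times m$ matrix whose rows have $\ell_{T/(T-1)}$ norm at most one. For
square matrices the maximum of such a permanent was studied by Samorodnitsky
\cite{Sam} and determined by Bristiel and Caputo \cite{BC}. Here $m/b$ may
be large, and the matrices to compare with are those whose rows have
disjoint supports.

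\section{Support cost with sublinearly many rounds}

\begin{theorem}[Support cost]\label{thm:support}
For $2\le R=o(n)$, in both models,
\[
 B^\tau_\varepsilon(n,R)=\Delta(n,R)
 -(1+o(1))\,\frac{d_\varepsilon}{2c_R}\,\log^2\frac nR .
\]
\end{theorem}

For $R=2$ this is the support statement of \cite[Theorem~4.3]{Huang}. For
$R=3$ the saving is asymptotic to $6d_\varepsilon(\log n)^2/\log(64/3)$, and
for $R\to\infty$ it is asymptotic to $\frac12d_\varepsilon R\log^2(n/R)$.

We outline the proof, which is given in Appendix~\ref{app:support}. For the
lower bound, apply \eqref{eq:batch} with $c=c_r$ when $r$ rounds remain. The
single value $T=T(c_R)\sim\sigma$ is admissible in every round, and the
exponents telescope to $\lambda_Rn$. Taking the power $1/T$ in
\eqref{eq:accept} then gives $B\ge\Delta-Td_\varepsilon-O(R)$.

For the upper bound, a reserve of $w$ labels costs $c_Rw$ nats. About
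$\sqrt{2wd_\varepsilon}$ draws from it are distinct with probability $p$,
and each gains $\ell$ nats. The best size is
$w=d_\varepsilon\ell^2/(2c_R^2)$. This exceeds $n$ when
$R\gg\sqrt n/\log n$, and we then divide the reserve among the first $o(R)$
rounds, during which the price hardly changes.

Let $\Phi$ be the piecewise linear function through the points
$(1/j,\log j)$. For $R\sim\rho n$, Huang shows that $\Delta/n\to\Phi(\rho)$
and that $B^\tau_\varepsilon/n$ has a limit $B_\rho(p)$, and bounds their
difference by a constant independent of $\rho$
\cite[Theorem~5.2 and Proposition~5.3]{Huang}. Because
Theorem~\ref{thm:support} is uniform in $R$, we may let $n\to\infty$ first
and $\rho\to0$ afterwards.

\begin{corollary}
As $\rho\to0$,
$\Phi(\rho)-B_\rho(p)\sim\frac12\rho\log^2(1/\rho)\log(1/p)$.
\end{corollary}

\section{Static and adaptive entropy costs}
\label{sec:entropy}

The reserve does not lower the entropy of a static seed, because a collision
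wastes a seed that has already been paid for. A static protocol can improve
on aborting in another way: instead of giving up, it can try without any
shared randomness. Uniform draws on a schedule of the kind studied in
\cite{WLLL} succeed with probability $e^{-(2+o(1))\beta}$. The next theorem
shows that no static protocol does substantially better.

\begin{theorem}[Static entropy cost]\label{thm:static}
For $2\le R=o(n)$,
\[
 C^\st_\varepsilon(n,R)=(1-\varepsilon)\Delta(n,R)-n\,e^{-(2+o(1))n/R}+O(1).
\]
\end{theorem}

An adaptive protocol can take its risk before it pays. Suppose it begins
with $j$ rounds of uniform draws that avoid a collision with probability
$e^{-D}$. These write about $\sqrt{2njD}$ coordinates, each worth $\ell$
nats, while every round used is worth $c_Rn$ nats. The balance is
$\sigma(2\sqrt{\omega jD}-\omega j)$. Accordingly we put
\[
 \gamma_\omega(D)=\max_{j\in\{0,1,2,\dots\}}
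 \bigl(2\sqrt{\omega jD}-\omega j\bigr)\in[0,D],
\]
and we let $\psi_\omega$ be the least concave majorant on $[0,1]$ of
$x\mapsto x\,\gamma_\omega(\log\frac1x)$, the latter taken to be zero at
$x=0$. Since $\gamma_\omega(D)>0$ for $D>\omega/4$, the function
$\psi_\omega$ is positive on $(0,1)$.

\begin{theorem}[Adaptive entropy cost]\label{thm:adaptive}
For $2\le R=o(n)$,
\[
 (1-\varepsilon)\Delta(n,R)-C^\ad_\varepsilon(n,R)=
 \begin{cases}
 \sigma\,e^{-(1/4+o(1))\omega}+O(1)&\text{if }\omega\to\infty,\\
 (\psi_{\omega_*}(p)+o(1))\,\sigma&\text{if }\omega\to\omega_*\in(0,\infty),\\
 (p\,d_\varepsilon+o(1))\,\sigma&\text{if }\omega\to0 .
 \end{cases}
\]
\end{theorem}

In these cases $R\log n/\sqrt n$ tends to $0$, to $\sqrt{8/\omega_*}$ and to
$\infty$, respectively. The lower bound splits an execution at the moment
when its shared surprisal reaches $T$. From then on, a collision wastes at
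least as much as \eqref{eq:batch} allows it to gain. Before then, the
protocol has too little shared randomness to improve on uniform draws. The
two theorems are proved in Appendices~\ref{app:static}
and~\ref{app:adaptive}, and they yield two sharp thresholds.

\begin{corollary}[Thresholds]\label{cor:thresholds}
Fix $0<\zeta<1$ and let $2\le R=o(n)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $R\le(2-\zeta)\sqrt n/(\log n)^{3/2}$, both entropy costs are
$(1-\varepsilon)\Delta+O(1)$. If $R\ge(2+\zeta)\sqrt n/(\log n)^{3/2}$, then
$C^\st_\varepsilon-C^\ad_\varepsilon\ge n^{\Omega(1)}$.
\item The static saving $(1-\varepsilon)\Delta-C^\st_\varepsilon$ is $O(1)$
if $R\le(2-\zeta)n/\log n$, and is $n^{\Omega(1)}$ if
$R\ge(2+\zeta)n/\log n$.
\end{enumerate}
\end{corollary}

\section{Injections and open problems}

Now let the target be a uniform injection of $[k]$ into $[N]$, with
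$k/N\to\alpha\in(0,1)$ and $R/N\to\rho\in(0,\alpha)$. Huang proved that all
four exact costs are at least $\alpha\Phi(\rho/\alpha)N-o(N)$, and gave an
upper bound that is larger by $\log\binom Nk+o(N)$, a gap of order $N$
\cite[Theorem~7.1(i) and Appendix~J]{Huang}. The gap is the cost of naming
the set of labels to be used. It suffices to name a few of its order
statistics (Appendix~\ref{app:injections}).

\begin{theorem}[Injections]\label{thm:injections}
For $1\le R\le k\le N$, a static protocol samples a uniform injection
exactly in $R$ rounds with support cost at most
$k\Phi(R/k)+2(k/R)\log N$. Hence, in the regime above, all four exact costs
are $\alpha\Phi(\rho/\alpha)N+o(N)$.
\end{theorem}

Several questions remain. Our results do not cover one round, where the
support saving is bounded but its value is known only for
$\varepsilon\le1/2$. Product laws in which $k$ coordinates draw from the
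same $k$ labels achieve $p=k!/k^k$ with about $n!/k^k$ seeds, and we do not
know whether linear interpolation between these points is optimal. For fixed
$R$ we have not determined the bounded term in the entropy cost. The
questions of \cite{Huang} on the convexity of $B_\rho$ and on explicit
adaptive curves for $\rho<2/3$ also stay open.

\phantomsection
\appendix

\section{Prices and schedules}
\label{app:prices}

This appendix proves Lemma~\ref{lem:prices} and then shows that small
batches make a schedule measurably worse.

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
(i) The maximum of $\log u-cu$ over real $u>0$ is $\log\frac1c-1$, and
$u=\lceil1/c\rceil$ gives the lower bound. Summing
$\log u\le\Lambda(c)+cu$ over the factors of $L(m,b)$ gives the inequality.
For $c=\log(1+1/u)$, concavity shows that both $u$ and $u+1$ attain
$\Lambda(c)$, which gives the case of equality.

(ii) The quotient in \eqref{eq:prices} is positive for large $u$ and tends
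to zero. So $c_r>0$, the $\lambda_r$ increase, and the $c_r$ decrease. The
identity $\Lambda(c_r)=\lambda_{r-1}$ restates the definition. If the
$\lambda_r$ were bounded, the $c_r$ would be bounded away from zero; hence
$U_r=e^{1+\lambda_{r-1}}\to\infty$. Over real $u$ the quotient is unimodal
with maximum $1/U_r$ at $U_r$. Thus $|u_r-U_r|<1$ and $c_rU_r\to1$. Then
$U_{r+1}=U_re^{c_r}=U_r+1+o(1)$, so $U_r\sim r$.

(iii) By (i) and (ii), $\log L(m,b)\le\lambda_rm-\lambda_{r-1}(m-b)$, which
telescopes to the upper bound. For $b=\lfloor m/u_r\rfloor$ we have
\begin{equation}\label{eq:floor}
 b\log u_r+\lambda_{r-1}(m-b)=\lambda_{r-1}m+c_rbu_r\ge\lambda_rm-c_ru_r ,
\end{equation}
and $c_ru_r=O(1)$. Use this batch size in each round, skipping the round if
$b=0$. Since $u_1=1$, all coordinates are written, and
$L(m,b)\ge u_r^{\,b}$ gives the lower bound.
\end{proof}

\begin{lemma}[Small batches]\label{lem:small}
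Call a batch \emph{small} if its size is less than $\beta/1000$. If $\beta$
is large enough, every schedule with $J$ small batches satisfies
\[
 \sum_t\log L(m_t,b_t)+J\le\log F(n,R)+2 .
\]
\end{lemma}

\begin{proof}
We use two operations, neither of which affects the terms of the other
batches.

First, merge adjacent batches of sizes $b$ and $v-b$, in either order, with
$m$ labels unused before them. They contributed at most
$b\log(m/b)+\log L(m,v-b)$. Let $u=\lfloor m/v\rfloor$ and
$c=\log(1+1/u)$, so that $\Lambda(c)=\log u-cu\ge\log(m/v)-2$. By
Lemma~\ref{lem:prices}(i), $\log L(m,v)\ge\log L(m,v-b)+\Lambda(c)b$. The
merge therefore loses at most $b(2+\log(v/b))$.

Second, split a batch of size $v$ into three nearly equal ones. We have
$L(m,v)\le\binom mv$, since different choices from disjoint sets give
different subsets. Also
$L(m,b)=\prod_{i=0}^{b-1}\lceil(m-i)/b\rceil\ge(m)_b/b^b$. The split
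therefore gains at least
$\log v!-v\log\lceil v/3\rceil=(\log3-1+o(1))v$, which exceeds $0.09v$ for
large $v$.

Take a schedule that maximizes the left side of the claim, and suppose that
$J\ge3$. Twice in succession, merge a small batch with a neighbour. This
lowers $J$ by at most four and frees two rounds. Let $v\ge\beta$ be the
largest size afterwards. Each merge lost at most
$v(2+\log1000)/1000<0.01v$. Splitting the largest batch in three gives a
schedule whose value has increased by at least $0.07v-4>0$, a contradiction.
So $J\le2$ at the maximum.
\end{proof}

\section{Exponential moments of the surprisal}
\label{app:batch}

This appendix proves Theorem~\ref{thm:batch} and extends it from one batch
to a whole protocol.

\subsection{An entropy bound at an arbitrary price}

For a row-stochastic $b\times m$ matrix $A$ put
$\kappa(A)=\sum_x\sum_{i<j}A_{ix}A_{jx}$. If the rows are the marginals of a
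law $\nu$ on tuples $Y$ of distinct labels, we write $\kappa(\nu)$. Then
\begin{equation}\label{eq:collision}
 \kappa(\nu)\le\TC(\nu),
\end{equation}
as shown in the proof of \cite[Lemma~D.3]{Huang}. We recall the reason. The
event $Y_i\in\{Y_1,\dots,Y_{i-1}\}$ is impossible under $\nu$, and has
probability $s_i=\sum_x\sum_{j<i}A_{ix}A_{jx}$ when $Y_i$ is resampled
independently. So the mutual information between $Y_i$ and its predecessors
is at least $-\log(1-s_i)\ge s_i$, and these informations add up to
$\TC(\nu)$.

The next lemma adapts \cite[Lemma~D.4]{Huang}.

\begin{lemma}\label{lem:entropy}
Let $0<c\le1$, $0<\theta\le\frac1{20}$ and
$\alpha=1-\theta(4+\log\frac1\theta)\ge0.65$. Let
\[
 y\ge\frac{(2+\log(b/\theta))^2}{2\alpha},\qquad
 \eta=e^2cmb\,e^{-\theta y/2}.
\]
Every row-stochastic $b\times m$ matrix $A$ with rows $A_i$ satisfies
\[
 \sum_iH(A_i)\le\Lambda(c)b+cm+\frac yc\,\kappa(A)+\eta .
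\]
\end{lemma}

\begin{proof}
Put $v_{ix}=A_{ix}/c$, $f_x=\sum_iv_{ix}$, $e_x=f_x-\max_iv_{ix}$ and
$k_x=\sum_{i<j}v_{ix}v_{jx}$. Since $\sum_iv_{ix}^2\le f_x\max_iv_{ix}$,
\[
 k_x\ge f_xe_x/2\ge e_x^2/2,\qquad\text{and}\qquad \sum_xk_x=\kappa(A)/c^2 .
\]
Call a column \emph{heavy} if $f_x\ge\theta$, and mark one largest entry in
each heavy column.

Suppose row $i$ has $s\ge1$ marked entries, of total mass $\pi$. They
contribute to $H(A_i)$ at most
\[
 \pi\log s+\pi\log\tfrac1\pi\le\pi\Lambda(c)+cs+1-\pi
 =\Lambda(c)+cs+(1-\Lambda(c))(1-\pi).
\]
The last expression is also an upper bound when $s=\pi=0$. Charge its final
term to the unmarked entries of the row, whose mass is $1-\pi$. Using
$\Lambda(c)\ge\log\frac1c-2$, we obtain
\[
 \sum_iH(A_i)\le\Lambda(c)b+c\cdot\#\{\text{heavy columns}\}
 +c\sum_{\text{unmarked}}\varphi(v_{ix}),\qquad
 \varphi(v)=v\Bigl(3+\log\frac1v\Bigr).
\]
The function $\varphi$ increases on $[0,1]$ and satisfies
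$\varphi(v)\le zv+e^{2-z}$ for all real $z$.

In a heavy column take $z=\theta y/2$. The unmarked entries give at most
$ze_x+be^{2-z}\le yk_x+be^{2-\theta y/2}$. In any other column, the largest
entry gives at most $\varphi(\theta)$. For the remaining entries take
$z=2+\log(b/\theta)$. The column then gives at most
\[
 \varphi(\theta)+\theta+ze_x=1-\alpha+ze_x
 \le1+\frac{z^2e_x^2}{4\alpha}\le1+yk_x .
\]
Summing over the columns proves the lemma.
\end{proof}

\subsection{The dual inequality}

\begin{lemma}\label{lem:dual}
With the parameters of Lemma~\ref{lem:entropy} and $T\ge y/c$, every batch
of $b$ coordinates on $m$ unused labels satisfies
$\E[\one_{\rm good}e^{\iota/T}]\le\exp((\Lambda(c)b+cm+\eta)/T)$.
\end{lemma}

\begin{proof}
Let $q$ be the product law of the batch and $M$ the expectation, which we
may assume positive. Define the law $\nu=\one_{\rm good}\,q\,e^{\iota/T}/M$.
Then $\KL(\nu\Vert q)=\E_\nu\iota/T-\log M$ and
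$\E_\nu\iota=H(\nu)+\KL(\nu\Vert q)$. Since $q$ is a product,
$\KL(\nu\Vert q)\ge\TC(\nu)$. As $T\ge1$,
\[
 T\log M=H(\nu)-(T-1)\KL(\nu\Vert q)\le\sum_iH(\nu_i)-T\,\TC(\nu).
\]
Now apply Lemma~\ref{lem:entropy} and \eqref{eq:collision}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Put $N=e^2cn$. If $b\le N$, use Lemma~\ref{lem:dual} with
$\theta=(\log N)^{-1/2}$ and $y=y(N)$. Here
$\alpha=1-O(\log\log N/\sqrt{\log N})$, so $y$ is admissible for large $N$.
Moreover $\eta\le N^2\exp(-\frac14\log^{3/2}N)\le1/N$.

If $b>N$, use the price $c'=b/m$ instead, with $\theta=(\log b)^{-1/2}$ and
$y=y(b)$. In the same way $\eta\le1/b\le1/N$. Since $y(x)/x$ decreases for
large $x$, we have $y(b)/c'\le n\,y(N)/N\le T$. Finally,
\[
 \Lambda(c')b+c'm\le b\log\frac mb\le b\log\frac nN
 =b\Bigl(\log\frac1c-2\Bigr)\le\Lambda(c)b . \qedhere
\]
\end{proof}

\subsection{Multiplying over the rounds}

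Suppose that each step of a protocol carries a variable $\xi$, determined by
the history up to and including that step. Suppose also that
$\E[\one_{\rm good}e^\xi\mid h]\le1$ at every history $h$ without a repeated
label, where shared draws always count as good. Backward induction on the
tree gives
\begin{equation}\label{eq:multiply}
 \E\bigl[\one_\cC\,e^{\sum\xi}\bigm|h\bigr]\le1
\end{equation}
for every history $h$, the sum being over the steps after $h$. We may set
$\xi=0$ on any steps selected according to their past.

From now on $T=T(c_R)$, so $T\sim\sigma$. Since $T(c)$ decreases in $c$ for
$cn\ge N_0$, we have $T\ge T(c_r)$ for all $r\le R$. Let batch $t$ have size
$b_t$ and surprisal $\iota_t$, put $m_t=n-\sum_{s<t}b_s$ and $r=R-t+1$, and
define its \emph{gain}
\[
 g_t=\iota_t-\lambda_{r-1}b_t-c_rm_t-\frac1{c_Rn}.
\]
By Theorem~\ref{thm:batch} with $c=c_r$, the variables $\xi=g_t/T$ are
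allowed in \eqref{eq:multiply}. The gains telescope:
\begin{equation}\label{eq:telescope}
 \sum_{t\le j}g_t=\sum_{t\le j}\iota_t-\lambda_Rn+\lambda_{R-j}m_{j+1}
 -\frac j{c_Rn}.
\end{equation}
Let $G$ be the total gain and $\Delta_*=\log n!-\lambda_Rn-R/(c_Rn)$. Then
\eqref{eq:accept} gives
\begin{equation}\label{eq:gain}
 a\le e^{S+G-\Delta_*}.
\end{equation}
By Lemma~\ref{lem:prices}(iii) and Proposition~\ref{prop:huang}(ii),
\begin{equation}\label{eq:star}
 \Delta-\Delta_*=O(R)=o(\sigma),\qquad\text{and}\qquad
 \Delta-\Delta_*=O(1)\quad\text{if }n\ge2R^2 .
\end{equation}

\section{The support cost}
\label{app:support}

This appendix proves Theorem~\ref{thm:support}. It suffices to give a lower
bound for adaptive protocols and an upper bound for static ones.

\subsection{Lower bound}

If a shared draw has $K$ possible values and surprisal $s$, then $\E e^s=K$.
By Jensen's inequality, $\xi=(s-\log K)/T$ is allowed in
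\eqref{eq:multiply}. Together with the gains this yields
$\E[\one_\cC e^{(S-B+G)/T}]\le1$. Since $a\le a^{1/T}$, \eqref{eq:gain}
gives
\[
 p=\E a\le\E\bigl[\one_\cC\,e^{(S+G-\Delta_*)/T}\bigr]\le e^{(B-\Delta_*)/T}.
\]
Thus $B\ge\Delta_*-Td_\varepsilon=\Delta-(d_\varepsilon+o(1))\sigma$.

\subsection{Upper bound}

Fix $0<D<d_\varepsilon$ and set
\[
 W=\frac{D\ell^2}{2c_R^2},\qquad j=\lceil4W/n\rceil,\qquad
 w=\lceil W/j\rceil,\qquad \mu=\frac{2c_Rw}{\ell}.
\]
Then $\min\{W,n/8\}\le w\le n/4+1$, so $w\to\infty$ and $jw\sim W$. Also
$j-1=O(R\ell^2/\beta)=o(R)$. Hence $j\le R-1$ eventually, and $c_r\sim c_R$
uniformly for $R-j<r\le R$.

\emph{The protocol.} It makes no shared draws. In round $t\le j$, with
$r=R-t+1$, divide the unused labels by a fixed rule into a reserve of $w$
labels, $b_t=\lfloor(m_t-w)/u_r\rfloor$ blocks of $u_r$ labels, and a
remainder. Each block is given one coordinate. With probability
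$\pi_t=\mu/b_t$ this coordinate draws uniformly from the reserve, and
otherwise it draws uniformly from its block. For $t\le j$ we have
$m_t=n-O((j-1)\beta)=n-o(n)$, so $b_t\asymp\beta$ and $\pi_t=O(1/\ell)$. If
these rounds produce no collision, finish with uniform draws from disjoint
blocks on an optimal schedule. This makes $F(m_{j+1},R-j)$ completions
equally likely. After a collision, finish arbitrarily.

\emph{Collisions.} If $k$ of the first $i$ coordinates of a round use the
reserve, their labels are distinct with probability $(w)_k/w^k$, which is
nonincreasing in $k$. Conditioning on distinctness therefore leaves the mean
of $k$ at most $i\pi_t$. So the next coordinate collides with conditional
probability at most $i\pi_t^2/w\le\mu\pi_t/w=o(1)$. The probability of no
collision is at least
\[
 \prod_{t\le j}\prod_{i<b_t}\Bigl(1-\frac{i\pi_t^2}w\Bigr)
 \ge\exp\Bigl(-(1+o(1))\frac{j\mu^2}{2w}\Bigr)=e^{-D+o(1)} .
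\]

\emph{Surprisal.} Toss all the coins that choose between reserve and block
in advance. The number $K$ that choose the reserve is a sum of independent
indicators with mean $j\mu\sim D\ell/c_R\to\infty$. By Chebyshev's
inequality, $K\ell\ge(2D-o(1))\sigma$ with probability $1-o(1)$. A draw from
a block has surprisal at least $\log u_r$. A draw from the reserve has
surprisal
\[
 \log\frac w{\pi_t}=\log u_r+\log\frac{\ell b_t}{2c_Ru_r}\ge\log u_r+\ell
\]
for large $\beta$. Apply the identity in \eqref{eq:floor}, now with
$b_tu_r\ge m_t-w-u_r$. On executions with no collision and with $K$ as
above,
\[
 I\ge\sum_{t\le j}b_t\log u_r+K\ell+\lambda_{R-j}m_{j+1}-O(R)
 \ge\lambda_Rn-\sum_{t\le j}c_rw+K\ell-O(R).
\]
Since $\sum_{t\le j}c_rw\sim c_RW=D\sigma$, this is at least
$\lambda_Rn+(D-o(1))\sigma$.

Without shared draws, the output determines the execution. So a set of
permutations has total probability at least $e^{-D}-o(1)$, and each of them
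has probability at most $e^A/n!$ with $A=\Delta-(D-o(1))\sigma$. As
$e^{-D}>p$, Proposition~\ref{prop:huang}(iii) with $J=O(e^A)$ gives error at
most $\varepsilon$. Hence $B^\st_\varepsilon\le\Delta-(D-o(1))\sigma$.
Letting $D\uparrow d_\varepsilon$ completes the proof. \qed

\section{The static entropy cost}
\label{app:static}

This appendix proves Theorem~\ref{thm:static}.

\subsection{Mixtures and the upper bound}
\label{sec:mix}

Say that a protocol \emph{realizes} $(q,\Pi)$ if it outputs every
permutation with probability at least $q/n!$ and has
$C_H\le q\Delta-\Pi$. Realizing $(p,\Pi)$ gives error at most $\varepsilon$
and saving at least $\Pi$. The exact sampler realizes $(1,-O(1))$, and a
constant output realizes $(0,0)$. An initial shared choice among boundedly
many protocols realizes any convex combination of their pairs, with a loss
of $O(1)$ in $\Pi$; the result is static if they are. In particular, from
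$(q,\Pi)$ with $\Pi\ge0$ we obtain
\begin{equation}\label{eq:mix}
 (p,\ \varepsilon\Pi-O(1))\quad\text{if }q\le p,\qquad\qquad
 (p,\ p\Pi/q-O(1))\quad\text{if }q\ge p .
\end{equation}

If $\beta\ge\log n$, then $ne^{-2\beta}\le1$ and aborting gives the upper
bound. Otherwise put $n_r=\lfloor nr^2/R^2\rfloor$. When $r$ rounds remain,
write the next $b=n_r-n_{r-1}$ coordinates independently and uniformly among
the unused labels. All permutations then have the same probability $q/n!$.
With $x=2nr/R^2$ we have $b<x+1$, so a collision is possible only if $x>1$,
that is, $r>R/(2\beta)$. Such a round contributes to $\log(1/q)$ the amount
\[
 \sum_{i<b}\log\frac{n_r}{n_r-i}\le\frac{b(b-1)}{2(n_{r-1}+1)}
 \le\frac{x(x+1)R^2}{2n(r-1)^2}
 =\frac{r^2}{(r-1)^2}\Bigl(\frac{2n}{R^2}+\frac1r\Bigr).
\]
Since $R/\beta\to\infty$, summing gives $\log(1/q)\le(2+o(1))\beta$. So the
protocol realizes $(q',q'\Delta)$ for some $q'=e^{-(2+o(1))\beta}$. By
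\eqref{eq:mix}, the saving is at least $ne^{-(2+o(1))\beta}-O(1)$.

\subsection{Three bounds for a single seed}

Consider a static protocol with error at most $\varepsilon$. Fix a seed
value $z$, so that $S$ is a constant. Put $s=\E[a\mid z]$, assume that
$s>0$, and let $D=\log(1/s)$. The estimates below are uniform over protocols
and seeds.

\begin{lemma}\label{lem:seed}
For large $\beta$,
\begin{align}
 S&\ge\Delta_*-TD,\label{eq:seed1}\\
 S&\ge\Delta-2-Re^{-2\beta}-\tfrac14n\ell D .\label{eq:seed2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:gain} and \eqref{eq:multiply},
$s\le\E[a^{1/T}\mid z]\le e^{(S-\Delta_*)/T}$, which is \eqref{eq:seed1}.

For \eqref{eq:seed2}, put $T_1=n\ell/4$. To a batch of size $b$ on $m$
labels apply Lemma~\ref{lem:dual} with
\[
 c=\log\Bigl(1+\frac1{\lfloor m/b\rfloor}\Bigr)
 \in\Bigl[\frac b{2m},\frac{2b}m\Bigr],\qquad
 \theta=\frac1{20},\qquad y=\frac{b\ell}8 .
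\]
For large $\ell$ this $y$ is admissible for all $b\ge1$, and $y/c\le T_1$.
Here $\Lambda(c)b+cm=\log L(m,b)$. The error satisfies
$\eta\le2e^2b^2e^{-b\ell/320}$. For large $\ell$ it is at most $1$ for every
batch, and at most $e^{-2\beta}$ for every batch that is not small. By
Lemma~\ref{lem:small}, along every execution
\[
 \sum_t\bigl(\log L(m_t,b_t)+\eta_t\bigr)\le\log F(n,R)+2+Re^{-2\beta}.
\]
Now \eqref{eq:accept} and \eqref{eq:multiply} give
$s\le\E[a^{1/T_1}\mid z]\le\exp((S-\Delta+2+Re^{-2\beta})/T_1)$.
\end{proof}

The third bound is a version, for growing $\beta$, of the zero-rate bound in
\cite[Proposition~E.7]{Huang}.

\begin{lemma}\label{lem:cheap}
If $\beta=O(\log^2n)$, $D=O(\log n)$ and $S\le n/\beta^2$, then
$D\ge(2-o(1))\beta$.
\end{lemma}

\begin{proof}
Let $V$ be the law with density $a/s$ with respect to the protocol
conditioned on $z$. Its relative entropy to that law is at most $D$. By
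\eqref{eq:accept}, its atoms are at most $e^{S+D}/n!$. Cut each batch into
as few pieces of size at most $M=\lceil\beta^2\rceil$ as possible. There are
at most $R+n/M=(1+o(1))R$ pieces. In this proof $t$ indexes the pieces,
which have sizes $b_t$ and see $m_t$ unused labels.

Let $\nu_t$ be the law of piece $t$ under $V$ given the past. Let
$\delta_t=\sum_i\delta_{t,i}$, where $\delta_{t,i}$ is the relative entropy
of its $i$th marginal to the uniform law on the unused labels. Under the
protocol each piece has a product law. So the chain rules for relative
entropy and for entropy, with \eqref{eq:collision}, give
\[
 \E_V\sum_t\kappa(\nu_t)\le D,\qquad
 \log n!-S-D\le H(V)\le\E_V\sum_t(b_t\log m_t-\delta_t).
\]
The integer intervals $(m_t-b_t,m_t]$ partition $[n]$, and $m_t\le h+M$ for
each $h$ in the $t$th interval. Hence
$\sum_tb_t\log m_t\le\log n!+M(1+\log n)$, and therefore
$\E_V\sum_t\delta_t\le2n/\beta^2$.

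Fix $0<\zeta<1$. Let $f_i$ be the densities of the marginals of $\nu_t$
relative to the uniform law, and let $\tau_i$ be their total variation
distances from it. Pointwise, $f_if_j\ge\min\{f_i,1\}+\min\{f_j,1\}-1$, so
the average of $f_if_j$ is at least $1-\tau_i-\tau_j$. Pinsker's inequality
gives
$\tau_i\le\sqrt{\delta_{t,i}/2}\le\zeta/2+\delta_{t,i}/(4\zeta)$. Summing
over pairs,
\[
 m_t\,\kappa(\nu_t)\ge(1-\zeta)\binom{b_t}2-\frac{M\delta_t}{4\zeta}.
\]
Keep only the pieces with $m_t\ge\zeta^2n$. For these,
$\sum b_t/m_t\le\zeta^{-2}$ and
\[
 \sum\frac{b_t}{\sqrt{m_t}}\ge\sum_{\zeta^2n\le h\le n}\frac1{\sqrt{h+M}}
 =(2(1-\zeta)-o(1))\sqrt n .
\]
By Cauchy--Schwarz, $\sum b_t^2/m_t\ge(4(1-\zeta)^2-o(1))\beta$. Altogether
$D\ge(2(1-\zeta)^3-o(1))\beta-O(\zeta^{-3})$, and $\zeta$ is arbitrary.
\end{proof}

\subsection{The lower bound}

The saving $p\Delta-C_H$ is the average of $s\Delta-S$ over the seed. It
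suffices to show that every seed satisfies
\[
 s\Delta-S\le2+ne^{-(2-o(1))\beta}.
\]
This is clear if $s=0$. Recall that $\Delta\sim n\ell$.

If $s\ge\frac12$, then $D\le2(1-s)$, so $\frac14n\ell D\le(1-s)\Delta$. Now
\eqref{eq:seed2} gives $s\Delta-S\le2+Re^{-2\beta}$.

If $s<\frac12$ and $D\le\sqrt\beta$, then $TD=O(n\ell^2/\sqrt\beta)=o(n)$.
So \eqref{eq:seed1} gives $S\ge\Delta/2\ge s\Delta$.

Finally let $D>\sqrt\beta$, and suppose that $s\Delta-S>2$. Then
$D<\log\Delta=O(\log n)$, so $\beta=O(\log^2n)$. Also
$S<\Delta e^{-\sqrt\beta}\le n/\beta^2$. Lemma~\ref{lem:cheap} applies and
gives $s\Delta\le ne^{-(2-o(1))\beta}$. \qed

\section{The adaptive entropy cost}
\label{app:adaptive}

This appendix proves Theorem~\ref{thm:adaptive} and
Corollary~\ref{cor:thresholds}.

\subsection{Upper bound}

Given $D>0$ and an integer $j\ge1$, put $b=\lfloor\sqrt{2nD/j}\rfloor$ and
$k=jb$. In each of the first $j$ rounds, write the next $b$ coordinates
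independently and uniformly among the unused labels. If there is no
collision, run the exact sampler for $n-k$ labels and $R-j$ rounds, drawing
its seed only at that point. After a collision, finish without shared draws.

Suppose that $R\to\infty$, $j=o(R)$, $b\to\infty$ and $k=o(n)$. Every
permutation has probability $q/n!$, where
\[
 q=\prod_{t\le j}\frac{(m_t)_b}{m_t^b}=e^{-(1+o(1))D},
\]
and $C_H\le q(\Delta(n-k,R-j)+O(1))$. By Lemma~\ref{lem:prices} and
$(n)_k\ge(n/e)^k$,
\begin{align*}
 \Delta(n,R)-\Delta(n-k,R-j)
 &\ge\log(n)_k-\lambda_Rk-(\lambda_R-\lambda_{R-j})(n-k)-O(R)\\
 &\ge(1-o(1))k\ell-(1+o(1))jc_Rn-O(R).
\end{align*}
Since $\ell\sqrt{2njD}=2\sigma\sqrt{\omega jD}$, the protocol realizes
$(q,\Pi)$, in the sense of Section~\ref{sec:mix}, with
\[
 \Pi=q\sigma\bigl[(2-o(1))\sqrt{\omega jD}-(1+o(1))\omega j-o(1)\bigr].
\]

If $\omega\to0$, fix $0<D<d_\varepsilon$ and take $j=\lceil D/\omega\rceil$.
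Then $j\asymp R\ell^2/\beta$ and $b\asymp\beta/\ell$, so the assumptions
hold, and $\Pi\sim qD\sigma$. By \eqref{eq:mix} the saving is at least
$(pD-o(1))\sigma$. Let $D\uparrow d_\varepsilon$.

If $\omega\to\omega_*$, take $j$ and $D$ fixed. Together with the exact
sampler and the constant output, this makes $(q,\Pi/\sigma)$ approach any
given point on the graph of $x\gamma_{\omega_*}(\log\frac1x)$. Finite
mixtures approach $(p,\psi_{\omega_*}(p))$. Mixing in the exact sampler or
the constant output with weight $o(1)$ makes the first coordinate exactly
$p$.

If $\omega\to\infty$ and $\omega\ge8\log n$, then
$\sigma e^{-\omega/4}=o(1)$ and aborting suffices. If $\omega\to\infty$ and
$\omega<8\log n$, take $j=1$ and $D=(1+\zeta)^2\omega/4$ with $\zeta>0$
fixed. The assumptions hold, and $\Pi\sim q\sigma\zeta\omega$. By
\eqref{eq:mix} the saving is at least $\sigma e^{-(1+o(1))D}-O(1)$. Let
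$\zeta\downarrow0$.

\subsection{Late batches save nothing}

Fix an adaptive protocol with error at most $\varepsilon$. Call a batch
\emph{early} if the shared surprisal accumulated before it is less than $T$,
and \emph{late} otherwise. The past of a batch determines which it is. Write
$G=\Ge+\Gl$ for the corresponding parts of the gain.

\begin{lemma}\label{lem:late}
We have $p\Delta_*-C_H\le\E[a\Ge]+1/e$. Moreover, for every event
$\mathcal B$, with $x=\E[a\one_{\mathcal B}]$,
\begin{equation}\label{eq:jensen}
 \E[a\one_{\mathcal B}\Ge]\le Tx\log(1/x).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:gain} and $a\log(1/a)\le1/e$,
\[
 a\Delta_*-S\le a\Ge+1/e+\bigl[a\Gl-(1-a)S\bigr].
\]
If $S<T$, there are no late batches, and the bracket is at most zero. If
$S\ge T$, it is at most
\[
 T\bigl[a(1+\Gl/T)-1\bigr]\le T\bigl[\one_\cC\,e^{\Gl/T}-1\bigr].
\]
Condition on the first history at which the shared surprisal is at least
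$T$. The late batches are exactly the batches after it, so by
\eqref{eq:multiply} the last expression has nonpositive conditional mean.
This proves the first claim.

Next, \eqref{eq:multiply} gives $\E[\one_\cC e^{\Ge/T}]\le1$. Under the
probability law with density $a\one_{\mathcal B}/x$, the mean of
$e^{\Ge/T}$ is therefore at most $1/x$. Jensen's inequality gives
\eqref{eq:jensen}.
\end{proof}

Taking $\mathcal B$ to be the whole space and using \eqref{eq:star}, we get
$p\Delta-C_H\le(p\,d_\varepsilon+o(1))\sigma$. This settles the case
$\omega\to0$.

\subsection{The gain of the early batches}

Assume now that $\omega$ tends to a limit in $(0,\infty]$. Then
$R=O(\sqrt n/\ell)$, so eventually $n\ge2R^2$ and $\ell\ge\frac12\log n$.
Let $j$ be the number of early batches and $k$ their total size. Let $q_t$
be the conditional probability, given its past, that batch $t$ is good. On
$\cC$ put $D=\sum_{t\le j}\log(1/q_t)$. These quantities depend on the
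execution. By \eqref{eq:multiply},
\begin{equation}\label{eq:hazard}
 \E[ae^D]\le1 .
\end{equation}

\begin{lemma}\label{lem:early}
There are numbers $\delta_n\to0$, independent of the protocol, and an event
$\mathcal B$ with $\E[a\one_{\mathcal B}]=O(n^{-4})$, such that on
$\cC\setminus\mathcal B$
\[
 \Ge/\sigma\le(2+\delta_n)\sqrt{\omega jD}-(1-\delta_n)\,\omega j .
\]
\end{lemma}

\begin{proof}
We bound the surprisal of the early batches from above by
Theorem~\ref{thm:batch} and from below by \eqref{eq:accept}. Comparing the
two bounds shows that $k$ is small.

\emph{The exceptional event.} Truncate the surprisal of each coordinate at
$6\log n$. Let $\tilde\iota_t\le\iota_t$ be the sum of the truncated values
in batch $t$, let $\mu_t$ be its conditional mean, and put
$w_t=\sqrt{b_t}\log^2n$. By Hoeffding's inequality, each of the events
$\tilde\iota_t>\mu_t+w_t$ and $\tilde\iota_t<\mu_t-w_t$ has conditional
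probability at most $\exp(-\frac1{18}\log^2n)$. Let $\mathcal B$ be the
union of four events:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $D>4\log n$;
\item the execution passes through a history $h$ with $\E[a\mid h]<n^{-4}$;
\item some coordinate draws a label of probability less than $n^{-6}$;
\item $\tilde\iota_t>\mu_t+w_t$ for some $t$.
\end{enumerate}
Each contributes at most $n^{-4}$ to $\E[a\one_{\mathcal B}]$. For (a) use
\eqref{eq:hazard}, for (b) condition on the first such history, and for (c)
and (d) use a union bound. Fix an execution in $\cC\setminus\mathcal B$. The
claim is trivial if $j=0$, so let $j\ge1$.

\emph{Upper bound on the surprisal.} Let $t\le j$. Then $q_t\ge n^{-4}$.
Given its past, batch $t$ is therefore good and has surprisal at least
$\mu_t-w_t$ with probability at least
$q_t-\exp(-\frac1{18}\log^2n)\ge q_te^{-1/\log n}$. Theorem~\ref{thm:batch}
now gives, for every $c\in[n^{-1/2},1]$,
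\[
 \mu_t-w_t\le\Lambda(c)b_t+cn+1
 +T(c)\Bigl(\log\frac1{q_t}+\frac1{\log n}\Bigr).
\]
On our execution $\iota_t=\tilde\iota_t\le\mu_t+w_t$. Also
$2w_t\le b_t+\log^4n$ and $\Lambda(c)+1\le\frac12\log n$. With
$\Ie=\sum_{t\le j}\iota_t$ and $D'=D+j/\log n$, summing gives
\[
 \Ie\le\tfrac12k\log n+(1+o(1))jcn+T(c)D' .
\]
This holds for all such $c$ at once, so $c$ may depend on the execution.
Take
\[
 W=\tfrac12\log n\,\sqrt{2njD'},\qquad c=\frac W{2jn}.
\]
Since $1/\log n\le D'/j\le5\log n$, we have
$n^{-1/2}\le c\le n^{-1/2}\log^2n$. Hence $T(c)\sim\log^2n/(8c)$ and
$T(c)D'\sim W/2$. Therefore
\begin{equation}\label{eq:Iupper}
 \Ie\le\tfrac12k\log n+(1+o(1))W .
\end{equation}

\emph{Lower bound on the surprisal.} The history $h$ just after batch $j$
has probability at least $e^{-T-\Ie}$, and $\E[a\mid h]\ge n^{-4}$. By
\eqref{eq:accept},
\[
 \Ie\ge\log(n)_k-T-4\log n\ge k(\log n-1)-T-4\log n .
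\]
Comparing with \eqref{eq:Iupper} and using $W\ge2\sqrt n$, we get
$k\le(2+o(1))(W+\sigma)/\log n$.

\emph{The gain.} Write $\ell=\frac12(1+\chi)\log n$, so that $0\le\chi\le1$.
By \eqref{eq:telescope} and $\lambda_R-\lambda_{R-j}\ge jc_R$, we have
$\Ge\le\Ie-\lambda_Rk-jc_R(n-k)$. Here $jc_R=O(1)$ and
$\frac12\log n-\lambda_R=\frac12\chi\log n+O(1)$. Thus
\begin{align*}
 \Ge&\le(1+o(1))W+k\bigl(\tfrac12\chi\log n+O(1)\bigr)-jc_Rn\\
 &\le(1+\chi+o(1))W+(\chi+o(1))\sigma-\sigma\omega j .
\end{align*}
Now $(1+\chi)W=2\sigma\sqrt{\omega jD'}$. Since $\omega$ is bounded below,
$\sqrt{\omega jD'}\le\sqrt{\omega jD}+o(\omega j)$. Finally
$\chi+o(1)=o(\omega)$. This is clear if $\omega\to\infty$; otherwise
$R\asymp\sqrt n/\log n$ and $\chi\to0$. The lemma follows.
\end{proof}

\subsection{Conclusion}

By \eqref{eq:jensen}, the event $\mathcal B$ contributes at most $o(1)$ to
$\E[a\Ge]$. So Lemma~\ref{lem:late} and \eqref{eq:star} give
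\[
 p\Delta-C_H\le\E[a\one_{\mathcal B^c}\Ge]+O(1).
\]
The bound in Lemma~\ref{lem:early} is positive only if $j\ge1$ and
$D\ge(\frac14-o(1))\omega j$. In that case $\omega j\le5D$, and the bound is
at most $2\sqrt{\omega jD}-\omega j+8\delta_nD\le2D$.

Let $\omega\to\infty$, and let $D_0=(\frac14-o(1))\omega$ be the resulting
threshold for $D$. Since $xe^{-x}$ decreases for $x\ge1$, \eqref{eq:hazard}
gives
\[
 \E[a\one_{\mathcal B^c}\Ge]\le2\sigma\,\E[aD\one_{D\ge D_0}]
 \le2\sigma D_0e^{-D_0}=\sigma e^{-(1/4-o(1))\omega}.
\]

Let $\omega\to\omega_*<\infty$. On $\cC\setminus\mathcal B$ we then have
$\Ge/\sigma\le\gamma_{\omega_*}(D)+o(1)D$, and $\E[aD]\le1$. Take a line
$u+vx$ that lies above $\psi_{\omega_*}$ on $[0,1]$ and touches it at $p$.
Evaluating at $x=0$ shows that $u\ge0$. Evaluating at $x=e^{-D}$ shows that
$\gamma_{\omega_*}(D)\le ue^D+v$. By \eqref{eq:hazard},
\[
 \E[a\,\gamma_{\omega_*}(D)]\le u+vp=\psi_{\omega_*}(p).
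\]
This completes the proof of Theorem~\ref{thm:adaptive}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:thresholds}]
Part (ii) is immediate from Theorem~\ref{thm:static}. For (i), write
$R=x\sqrt n/(\log n)^{3/2}$, and pass to a subsequence on which $x$ and
$\omega$ have limits in $[0,\infty]$.

If $\omega$ is bounded, then $x\to\infty$ and $\sigma=\Omega(\sqrt n)$. The
adaptive saving is $\Theta(\sigma)$, while the static one is $o(\sigma)$.

If $\omega\to\infty$, the static saving is $O(1)$ and
$\sigma\le n^{1/2+o(1)}$. When $x\to0$ we have $\omega/\log n\to\infty$, so
the adaptive saving is $O(1)$ as well. Otherwise $R=n^{1/2+o(1)}$ and
$\omega\sim8x^{-2}\log n$. The adaptive saving is then
$n^{1/2-2/x^2+o(1)}+O(1)$, and the exponent changes sign at $x=2$.
\end{proof}

\section{Exact sampling of injections}
\label{app:injections}

\begin{proof}[Proof of Theorem~\ref{thm:injections}]
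We first sample a uniform injection of $gr$ coordinates into $[M]$ in $r$
rounds. Given such an injection, sort the coordinates by value and cut the
list into $g$ consecutive groups of size $r$. Its \emph{type} records the
group of each coordinate and the largest values
$\theta_1<\dots<\theta_{g-1}$ of the first $g-1$ groups. There are at most
$g^{gr}M^{g-1}$ types.

Put $\theta_0=0$ and $\theta_g=M$. An injection has a given type exactly
when, for each $i$, the coordinates of group $i$ take distinct values in
$(\theta_{i-1},\theta_i]$, one of which is $\theta_i$ if $i<g$. These
conditions involve each group separately. So, given its type, the groups of
a uniform injection are independent. Let the seed be the type of a uniform
injection. In each round write one coordinate of every group, drawn from its
conditional law given the type and the earlier values of that group. Each
batch has a product law, and the output is exactly uniform.

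Now let $b=\lfloor k/R\rfloor$, and write $k=bR_1+(b+1)R_2$ with
$R_1+R_2=R$. Run the construction with $(g,r)=(b,R_1)$. If $R_2>0$, run it
again with $(b+1,R_2)$ on the unused labels, renumbered in increasing order.
The law of the second seed depends only on the number of these labels, so
the two seeds can be drawn independently at the start. The support cost is
at most
\[
 bR_1\log b+(b+1)R_2\log(b+1)+(2b-1)\log N .
\]
The weights $bR_1/k$ and $(b+1)R_2/k$ average $1/b$ and $1/(b+1)$ to $R/k$,
so the first two terms add up to $k\Phi(R/k)$. For $k/N\to\alpha$ and
$R/N\to\rho$ the last term is $O(\log N)$, and the bound matches the lower
bound of \cite{Huang} quoted before the theorem.
\end{proof}

\end{document}
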